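# Exact Inference and Point Identification in a Single Strategic Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one network can determine the parameters of a network formation game with complementarities, however strong the interaction. If the least pairwise stable network is played, adding independent links with closed-form probabilities turns it into a graph with exactly independent links. This *completing-to-$c$* identity gives exact tests and a sharp system of moment equalities. Under an observable overlap condition, we obtain finite-sample confidence sets of diameter $O(L^{-1/4})$, where $L$ is of the order of the number of links. The result holds at every density and for every bounded monotone network statistic, local or global: with any smooth shock distribution if the statistic is binary, and with exponential or uniform shocks otherwise. In the logit model with a common-friend indicator and degree $d=O(\sqrt n)$, a closed-form confidence set attains the minimax rate $d^{-3/2}$. It remains consistent if an adversary steers the equilibrium with $o(d^3/\log^2 n)$ seed links, whereas order $d^3$ seeds can make consistent estimation impossible.

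## 1 Introduction

Relationships often form because of the relationships around them. A shared friend can make an introduction or enforce a promise. Measuring such complementarities is a central aim of the econometrics of networks, and the data typically consist of one network. The standard model is
$$Y_{ij}=\mathbf 1\{Z_{ij}'\beta_0+X_{ij}'\gamma_0\ge\varepsilon_{ij}\},$$
where $Z_{ij}$ is exogenous, $\varepsilon_{ij}$ is a pair-specific shock, and $X_{ij}$ is a statistic of the other links.

Gao and Li (2026) construct finite-sample confidence sets for this model without restricting density, dependence, or equilibrium selection. Their bounding-by-$c$ method places the unobserved indicator $\mathbf 1\{\varepsilon_{ij}\le c\}$ between two observable bounds. It is conservative, it is not claimed to be sharp, and it comes with no guarantee that the confidence sets shrink. This leaves a basic question open. When interaction is strong and dependence is global, can one network determine $\gamma_0$?

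We show that it can when links are complements and the network grows from the empty graph by best responses. We also measure how far this selection assumption can be relaxed.

The key device is *completing to $c$*. As the network grows, the surplus of each pair only rises. All that the process reveals about an absent link is that its shock exceeds its final index, which is observed. The indicators $\mathbf 1\{\varepsilon_{ij}\le c\}$ can therefore be imputed from their exact conditional law. The imputed network has independent links, and this property characterizes the law of the least equilibrium (Theorem 1).

Our main result is Theorem 2. It gives a finite-sample confidence set together with a bound on its diameter that holds realization by realization. The statistic may depend on the whole network, and no law of large numbers for network statistics is assumed. The idea is to insert an absent link into the observed network and simulate the response. A candidate with a lower intercept and stronger interaction predicts fewer initial links and larger responses. Both effects reduce the predicted number of links with a low value of $X_{ij}$, so they cannot offset each other.

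We then allow other selections, indexed by a complexity $\ell$. The least equilibrium has $\ell=0$, and large $\ell$ permits every selection in every game. Theorem 3 gives closed-form confidence sets for each $\ell$. In the logit common-friends model with degree of order $d\le C\sqrt n$, these sets shrink to a point when $\ell\log n=o(d^3)$. For the common-friend indicator and $\ell=0$ they attain the minimax rate (Theorems 4 and 5). In the same design, bounding by $c$ accepts every value of $\gamma$ (Proposition 1).

These gains require a restriction on selection that Gao and Li do not impose. Theorem 5 shows that some such restriction is unavoidable, and that in very sparse networks the number of seed links we tolerate is optimal up to logarithms.

#### Related Literature

De Paula, Richards-Shubik and Tamer (2018), Sheng (2020), and Gao and Li (2026) derive bounds under unrestricted selection. Leung (2019) and Leung and Moon (2026) prove limit theorems for local statistics under subcritical interaction and decentralized selection. Gao, Li and Xu (2026) add fixed effects and obtain point identification from tetrad probabilities, whose estimation they justify within that framework. Menzel (2021, 2026) develops many-agent approximations. We need neither subcriticality nor a limit model.

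Extremal equilibria of supermodular games have been handled by simulation (Jia, 2008; Miyauchi, 2016). The closest paper is Graham and Pelican (2023), who assume the least equilibrium and approximate its likelihood by importance sampling. Their focus is computation. Ours is whether a single realization identifies the parameters, and at what rate.

Several ingredients come from probability. Lemma 1 is the deferred-decisions argument familiar from epidemics (Sellke, 1983), and it is related to multiparameter optional sampling (Kurtz, 1980). The identities in Theorem 1 extend the triangular equations of Ball (1986) to general monotone games. Becker (1989) uses martingale estimating equations for final epidemic sizes. Møller and Berthelsen (2012) check point process models by superposing points to obtain a Poisson process. Our insertion moment is an equilibrium analog of the identity of Nguyen and Zessin (1979), and we bound its variance with the square-root bound on the total influence of monotone functions (O'Donnell, 2014). Centered triangle counts are used for testing by Bubeck et al. (2016).

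Section 2 presents the model and the identity. Section 3 develops inference, Section 4 treats common friends, and Section 5 concludes. All proofs are in the Appendix.

## 2 Model and Identification

### 2.1 Model Setup and Assumptions

There are $n$ agents and a set $\mathcal D$ of $N$ feasible dyads. We identify a network with a subset of $\mathcal D$ and condition on the exogenous covariates throughout. For $\theta=(\beta,\gamma)\in\Theta$, the index of dyad $e$ at network $y$ is
$$\delta_e(y;\theta)=Z_e'\beta+\phi_e(y)'\gamma ,$$
where the known statistic $\phi_e$ does not depend on $y_e$. An *equilibrium* is a network $Y$ satisfying
$$Y_e=\mathbf 1\{\varepsilon_e\le\delta_e(Y;\theta_0)\}\quad\text{for all }e\in\mathcal D.\tag{1}$$
This is pairwise stability with transfers (cf. Jackson and Wolinsky, 1996). We write $X_e=\phi_e(Y)$.

**Assumption 1 (Model).** The observed network satisfies (1). The shocks are i.i.d., independent of the covariates, with a known continuous CDF $F$ that may depend on $n$. Moreover, $F(\delta_e(y;\theta))<1$ for all $e,y,\theta$.

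For each $\theta$, fix caps $c_e\ge\max_y\delta_e(y;\theta)$ with $F(c_e)<1$. The game is *supermodular* if each $\delta_e$ is nondecreasing in $y$. Best responses starting from the empty network then increase to the *least equilibrium*.

**Definition 1 (Ascending Rules).** An ascending rule posts threshold vectors $\tau^1\le\dots\le\tau^m\le c$ in turn, with entries in $[-\infty,\infty)$. After posting $\tau^t$ it learns the answer $Y^t=\{e:\varepsilon_e\le\tau^t_e\}$. The vector $\tau^1$ is fixed, and $\tau^{t+1}$ is a function of $Y^1,\dots,Y^t$.

**Assumption 2 (Selection of Complexity $\ell$).** There is a nonrandom family of at most $\exp(\ell)$ ascending rules such that, almost surely, one of them ends at $\tau^m=\delta(Y;\theta_0)$.

The family need not be known, and the successful rule may depend on all the shocks. There are three leading cases.

- *Least equilibrium.* In a supermodular game, the single rule $\tau^{t+1}=\delta(Y^t)$ with $Y^0=\varnothing$ gives $\ell=0$.
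- *Seeds.* In a supermodular game, suppose agents expect the links in a set $S$ to form, so that $\tau^{t+1}=\delta(S\cup Y^t)$. If the final network contains $S$, it is an equilibrium, which we say is reached from $|S|$ seeds. Every equilibrium arises in this way for some $S$. Allowing any choice of at most $k$ seeds, made after seeing the shocks, gives $\ell\le2k\log n$.
- *No restriction.* In any game, the one-step rules $\tau^1=\delta(y)$ give $\ell\le N\log2$.

### 2.2 The Completing-to-$c$ Identity

**Lemma 1 (Conditional Law of the Shocks).** Given the answers to an ascending rule, the shocks are independent. For $e\notin Y^m$, the shock $\varepsilon_e$ has law $F$ conditioned on $(\tau_e^m,\infty)$.

At a candidate $\theta$, write $\delta_e=\delta_e(Y;\theta)$. The *completed network* $\tilde Y(\theta)$ keeps the links of $Y$ and adds each absent link independently with probability
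$$\frac{F(c_e)-F(\delta_e)}{1-F(\delta_e)}.$$
Let $\bar Y$ have independent links with probabilities $F(c_e)$. Let $\omega=F/(1-F)$ be the odds function, put $\omega_e=\omega(\delta_e)$, and define the *residual*
$$R_e(\theta)=(1-Y_e)\,\omega_e-Y_e=\frac{1-Y_e}{1-F(\delta_e)}-1 .$$

**Theorem 1 (Exact Completion and Sharpness).** Suppose Assumption 1 holds.

(i) Under Assumption 2, every set $\mathcal A$ of networks satisfies
$$\mathbb P(\tilde Y(\theta_0)\in\mathcal A)\le\exp(\ell)\,\mathbb P(\bar Y\in\mathcal A).$$
If $\ell=0$, then $\tilde Y(\theta_0)$ has exactly the law of $\bar Y$.

(ii) If the game is supermodular at $\theta$, the following are equivalent for any random network $Y$:

- (a) $Y$ has the law of the least equilibrium at $\theta$;
- (b) $\tilde Y(\theta)$ has the law of $\bar Y$;
- (c) $\mathbb E\prod_{e\in S}R_e(\theta)=0$ for every nonempty $S\subseteq\mathcal D$.

Under the least equilibrium, the equalities (c) thus describe the sharp identified set at every $n$, without solving the game. In addition, any exact test of the independent-link model, applied to $\tilde Y(\theta)$, is an exact test of $\theta$.

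**Remark 1 (Extensions).** Exchanging links and non-links covers the greatest equilibrium. Fixed effects may be included in $\theta$ in Theorems 1 and 3. Theorem 1 also holds under bilateral consent with two independent shocks per dyad, with $F(\delta_{ij})F(\delta_{ji})$ in place of $F(\delta_e)$ and likewise for the caps. Its proof uses only independence across dyads and the fact that each dyad's acceptance event grows as thresholds rise.

## 3 Finite-Sample Inference in a Single Network

### 3.1 Point Identification for Arbitrary Monotone Statistics

Partition $\mathcal D$ into cells $z$ according to exogenous characteristics, and let
$$\delta_e(y;\theta)=\beta_z+\gamma\,\phi_e(y),\qquad e\in z,\quad\gamma\ge0.\tag{2}$$
Each $\phi_e$ is an arbitrary nondecreasing function with values in a set $\mathcal X\subseteq[0,1]$. Every cell has its own intercept, so identification cannot come from the functional form of the covariate index.

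**Assumption 3 (Shock Distribution).**

(i) The values $\beta_z+\gamma x$, for $\theta\in\Theta$ and $x\in[0,1]$, lie in a compact interval $I$ on which $\omega$ is continuously differentiable. With $\bar\omega=\max_I\omega>0$, there is a constant $C_0$ such that $\bar\omega\le C_0$ and $\bar\omega/C_0\le\omega'\le C_0\bar\omega$ on $I$.

(ii) Whenever $\theta,\theta'\in\Theta$ satisfy $\beta_z'<\beta_z$ and $\beta_z'+\gamma'>\beta_z+\gamma$, the ratio
$$\frac{1-F(\beta_z+\gamma x)}{1-F(\beta_z'+\gamma'x)}$$
is nondecreasing in $x\in\mathcal X$.

Part (i) lets $\bar\omega$ be arbitrarily small, so it does not restrict density. Put $L=N\bar\omega$. This bounds the expected number of links, and is of the same order when $\min_I\omega\asymp\bar\omega$.

Part (ii) holds for every $F$ if the statistic is binary. Examples are having a common friend, lying within a given distance, and belonging to the same component. It holds for every statistic if shocks are exponential or uniform, since the ratio is then monotone and crosses one from below. None of these cases limits the strength of interaction. For logistic shocks and a general statistic, (ii) holds when $\gamma\le1$ on $\Theta$, because
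$$\log\frac{F(\beta_z+\gamma x)}{F(\beta_z'+\gamma'x)}\le\beta_z-\beta_z'<\gamma'-\gamma\le\log(\gamma'/\gamma).$$
Section 4 treats the logit common-friends model without this limit.

#### The Test Statistic

Draw independent standard exponential variables $E_f$, one for each absent link, and use the same draws for all $\theta$. Let $H_f(y)=-\log[1-F(\delta_f(y;\theta))]$. For an absent link $e$, start from $y=Y\cup\{e\}$ and repeatedly add every absent $f$ with
$$E_f\le H_f(y)-H_f(Y).$$
This stops within $N$ rounds. Let $\hat X_e(\theta)$ be the final value of $\phi_e$. For a link $e\in Y$, let $\hat X_e(\theta)=X_e$. Define
$$U_z(x;\theta)=\sum_{e\in z}R_e(\theta)\,\mathbf 1\{\hat X_e(\theta)\le x\},\qquad 
Q(\theta)=\sum_z\Big[U_z(1;\theta)^2+\int_0^1U_z(x;\theta)^2dx\Big].$$
The confidence set is
$$\widehat{\mathcal C}=\Big\{\theta\in\Theta:\ Q(\theta)\le\frac{2L+4(1+\bar\omega)L^{3/2}}{\alpha}\Big\}.$$

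As in a regression, identification requires variation in $X$. Let $\lambda=\max_I\omega'/\min_I\omega'$. Let $x_z^-$ and $x_z^+$ be the smallest and largest weighted averages of $X_e$ over the absent links of cell $z$, with weights in $[1,\lambda]$.

**Definition 2 (Overlap).** The observed network has $\kappa$-overlap, for $\kappa>0$, if in every cell: at least $\kappa N$ links are absent; $x_z^+\le1-\kappa$; and at least $\kappa L$ links are present with $X_e\le x_z^--\kappa$.

Overlap can be checked on the data. It holds if each cell has order $L$ links with $X_e=0$, and order $N$ absent links whose mean $X_e$ is bounded away from zero and one.

**Theorem 2 (Point Identification from One Network).** In model (2), suppose Assumptions 1 and 3 hold and $Y$ is the least equilibrium.

(i) For every $n$, $\mathbb P(\theta_0\in\widehat{\mathcal C})\ge1-\alpha$.

(ii) For every realization with $\kappa$-overlap,
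$$\sup_{\theta,\theta'\in\widehat{\mathcal C}}\|\theta-\theta'\|_\infty\le C\kappa^{-5/2}L^{-1/4},$$
where $C$ depends only on $C_0$ and $\alpha$.

Suppose $L\to\infty$ and overlap holds for a fixed $\kappa$ with probability tending to one. Applying the theorem with small $\alpha$ shows that any $\hat\theta$ minimizing $Q$ to within $L$ satisfies $\hat\theta-\theta_0=O_{\mathbb P}(L^{-1/4})$. The constants do not depend on $\phi$. In particular, the result holds at phase transitions, where a single shock can alter a positive fraction of all links.

### 3.2 Closed-Form Confidence Sets Robust to Selection

We return to the general model, which need not be supermodular. Let
$$T(r)=\sum_{S\ne\varnothing}t_S\prod_{e\in S}r_e$$
have nonrandom coefficients, and let $T^+$ be the polynomial with coefficients $|t_S|$. At a candidate $\theta$, put
$$M_e=\max(Y_e,\omega_e),\quad D_e=\partial_eT^+(M),\quad V=\sum_e\omega_e(1+\omega_e)D_e^2,\quad B=\max_e(1+\omega_e)D_e .$$
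Fix reference scales $v,b>0$. Let $j$ be the smallest nonnegative integer with $V\le4^jv$ and $B\le2^jb$, and let $\Lambda=\ell+\log(2^{j+2}/\alpha)$. We say that $\theta$ *passes $T$ at level $\alpha$* if
$$|T(R(\theta))|\le2^j\big(\sqrt{2v\Lambda}+b\Lambda\big).$$

**Theorem 3 (Robust Confidence Sets).** Under Assumptions 1 and 2, for every $n$ and $T$, the true parameter passes $T$ at level $\alpha$ with probability at least $1-\alpha$.

No simulation is involved, and $\ell$ can be varied as a sensitivity parameter. At $\gamma=0$ the equilibrium is unique, so this value can always be tested with $\ell=0$.

## 4 The Common-Friends Model

### 4.1 Rates of Convergence

Let all dyads be feasible. Agents belong to a fixed number of observed types, each with a share bounded away from zero. The $J$ cells are the unordered pairs of types. Shocks are logistic, with odds
$$\omega(t)=\rho\exp(t),\qquad\rho=d/n,\qquad\log n\le d=O(\sqrt n),$$
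so degrees are of order $d$. The index is
$$\delta_e=\beta_z+\gamma\,h(\mathrm{CF}_e),\tag{3}$$
where $\mathrm{CF}_e$ counts common friends. The fixed function $h$ is nondecreasing, takes values in $[0,1]$, and satisfies $h(0)=0<h(1)$. The parameter space is a compact box with $\gamma\in[0,\bar\gamma]$, where $\bar\gamma>0$ is arbitrary.

This covers capped common-friend counts. When $d\asymp\sqrt n$ the counts are of order one, as in the Twitch networks studied by Gao and Li (2026).

View $R$ as a symmetric matrix with zero diagonal. Let $\widehat{\mathcal C}^{\triangle}$ be the set of $\theta$ that pass the following polynomials:

1. each cell sum $\sum_{e\in z}R_e$, at level $\alpha/(3J)$ with scales $(v,b)=(nd,1)$;
2. each $s'Rt$ with $s,t\in\{-1,1\}^n$, at level $\alpha/(3\cdot4^n)$ with scales $(nd,1)$;
3. the triangle sum $\sum_{i<j<k}R_{ij}R_{jk}R_{ik}$, at level $\alpha/3$ with scales $(d^3,\log n)$.

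Coverage is at least $1-\alpha$ by Theorem 3. The second family serves only to bound the cut norm $\|R\|_\square=\max_{s,t\in[-1,1]^n}|s'Rt|$. One may instead bound the semidefinite relaxation of this norm (Alon and Naor, 2006), which is computable in polynomial time and changes only constants.

**Theorem 4 (Rates).** In model (3), suppose Assumptions 1 and 2 hold with $\ell\log n=o(d^3)$. Let
$$r_n=\sqrt{\frac{1+\ell}{d^3}}+\frac{\ell\log n}{d^3}.$$
Uniformly over $\theta_0$ and over such selections:

(i) $\sup_{\theta\in\widehat{\mathcal C}^\triangle}\|\theta-\theta_0\|_\infty=O_{\mathbb P}(r_n+d^{-1/2})$.

(ii) If $h(k)=\mathbf 1\{k\ge1\}$, or if $d=o(\sqrt n)$, the same supremum is $O_{\mathbb P}(r_n)$.

For comparison, the statistics of Gao and Li (2026) measure violations, in each cell and at each $c$, of
$$\widehat{\mathbb P}_z(Y_e=1,\ \delta_e\le c)\ \le\ F(c)\ \le\ 1-\widehat{\mathbb P}_z(Y_e=0,\ \delta_e\ge c),\tag{4}$$
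where $\widehat{\mathbb P}_z$ is the frequency in cell $z$.

**Proposition 1.** In model (3), under any selection, the following holds with probability tending to one. There is a $\beta\in\mathbb R^J$ such that (4) holds for all $z$, all $c$, and all $\gamma\in[0,\bar\gamma]$.

In this design, bounding by $c$ can therefore be informative about $\gamma$ only through restrictions on the intercepts.

### 4.2 Lower Bounds

**Theorem 5 (Optimality and the Role of Selection).** Consider model (3).

(i) Under the least equilibrium, there is a constant $C$ such that, for all large $n$, every estimator satisfies
$$\sup_{\theta_0}\mathbb P\big(|\hat\gamma-\gamma_0|\ge d^{-3/2}/C\big)\ge1/3 .$$

(ii) Suppose there is one type, $h(k)=\mathbf 1\{k\ge1\}$, and $d=o(n^{1/5})$. Fix $\beta$, $\gamma>0$, and $\gamma'$ with
$$\tfrac13\log(3\mathrm e^\gamma-2)<\gamma'<\gamma .$$
Some selection at $(\beta,\gamma')$ produces a network whose law is within $o(1)$, in total variation, of the least equilibrium at $(\beta,\gamma)$. It uses at most $C(\gamma-\gamma')d^3$ seeds in expectation. Consequently, if $k_n$ seeds are allowed and $k_n/d^3\not\to0$, no estimator of $\gamma_0$ is uniformly consistent.

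Theorem 4 gives consistency when $k_n=o(d^3/\log^2n)$, and the number of triangles is of order $d^3$. In the range of part (ii), up to logarithms, transitivity is therefore point identified exactly when the number of coordinated links is negligible relative to the number of triangles.

## 5 Conclusion

When a network is reached by raising thresholds, its absent links carry a known amount of information about the shocks. This turns bounds into equalities, and it yields point identification from one network without weak dependence.

Three questions remain open. We do not know whether Assumption 3(ii) can be dropped, or whether the rate $L^{-1/4}$ can be improved uniformly over statistics. The impossibility result in Theorem 5(ii) is also proved only for $d=o(n^{1/5})$.

## Appendix: Proofs

**Proof of Lemma 1.** A sequence of answers determines all the thresholds. The event that this sequence occurs is therefore a product of intervals, one for each $\varepsilon_e$. Since thresholds rise, the interval for $e\notin Y^m$ is $(\tau_e^m,\infty)$. ∎

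**Proof of Theorem 1.** (i) For each rule, complete $Y^m$ by adding each absent $e$ with probability $[F(c_e)-F(\tau^m_e)]/[1-F(\tau^m_e)]$. Use the same auxiliary uniform variables for all rules and for $\tilde Y$. By Lemma 1, given the answers, this completion has the same law as $\{e:\varepsilon_e\le c_e\}$. Unconditionally it has the law of $\bar Y$.

A rule ending at $\delta(Y;\theta_0)$ has $Y^m=Y$ by (1), so its completion is $\tilde Y(\theta_0)$. A union bound over rules gives the inequality. If $\ell=0$, applying it to $\mathcal A$ and to its complement gives equality.

(ii) Part (i) shows that (a) implies (b). By conditional independence of the added links,
$$\mathbb P(\tilde Y\cap S=\varnothing\mid Y)=\prod_{e\in S}(1-F(c_e))(1+R_e).$$
So (b) implies
$$\mathbb E\prod_{e\in S}(1+R_e)=1\quad\text{for all }S,\tag{5}$$
which is equivalent to (c) by inclusion–exclusion. Written out, (5) says
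$$\sum_{y\subseteq S^c}\frac{\mathbb P(Y=y)}{\prod_{e\in S}[1-F(\delta_e(y;\theta))]}=1 .$$
The coefficient of $\mathbb P(Y=S^c)$ is positive. By induction on $|S^c|$, these equations have a unique solution. The law in (a) is a solution, so (c) implies (a). ∎

**Proof of Theorem 2.** In Steps 1–3 all quantities are evaluated at $\theta_0$.

*Step 1: banning and forcing links.* Let $Y^{-S}$ be the least equilibrium when the links in $S$ are banned. Let $Y^{+e}$ be the least equilibrium when $e$ is forced. These networks do not depend on $\varepsilon_S$ and $\varepsilon_e$, respectively.

If $Y\cap S=\varnothing$, best responses never use $S$. Then $Y=Y^{-S}$, and $\varepsilon_e>\delta_e(Y^{-S})$ for all $e\in S$. Conversely, these inequalities make $Y^{-S}$ an equilibrium, so $Y\subseteq Y^{-S}$ and $Y\cap S=\varnothing$. Hence
$$\prod_{e\in S}(1+R_e)=\prod_{e\in S}\frac{\mathbf 1\{\varepsilon_e>\delta_e(Y^{-S})\}}{1-F(\delta_e(Y^{-S}))},$$
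which has mean one given the shocks outside $S$. For $e\neq f$ it follows that
$$\mathbb E[R_eR_f\mid\varepsilon_{-\{e,f\}}]=0,\qquad\mathbb ER_e^2=\mathbb E\,\omega(\delta_e(Y^{-\{e\}}))\le\bar\omega .\tag{6}$$

*Step 2: the simulation has the correct law.* By monotonicity, $Y\cup\{e\}\subseteq Y^{+e}$. Best responses from $Y\cup\{e\}$, with $e$ forced, stay inside $Y^{+e}$ and end at an equilibrium of the forced game. They therefore end at $Y^{+e}$. In particular, $Y^{+e}=Y$ if $e\in Y$.

By Lemma 1, given $Y$, the variables $-\log[1-F(\varepsilon_f)]-H_f(Y)$ for $f\notin Y$ are independent standard exponentials. Using them as the $E_f$ reproduces these best responses almost surely. Thus $(Y,(\hat X_e)_e)$ has the same law as $(Y,(\phi_e(Y^{+e}))_e)$.

*Step 3: coverage.* Fix $x$ and put $G_e=\mathbf 1\{\phi_e(Y^{+e})\le x\}$. For $f\ne e$, let $G_e^{-f}$ be the same indicator with $f$ banned, and let $\nabla_fG_e=G_e^{-f}-G_e\in\{0,1\}$.

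The product $G_e^{-f}G_f^{-e}$ depends on neither $\varepsilon_e$ nor $\varepsilon_f$. By (6), $\mathbb E[R_eR_fG_e^{-f}G_f^{-e}]=0$, and so
$$\big|\mathbb E[R_eG_eR_fG_f]\big|\le\mathbb E\big[|R_e||R_f|(\nabla_fG_e+\nabla_eG_f)\big].$$
Let $c=\max I$. We have $|R_f|\le1+\bar\omega$ and $|R_e|\le\mathbf 1\{\varepsilon_e\le c\}+\bar\omega$. The latter bound has mean at most $2\bar\omega$ and is independent of $\nabla_fG_e$. Therefore
$$\mathbb E\big[|R_e||R_f|\nabla_fG_e\big]\le2\bar\omega(1+\bar\omega)\,\mathbb E\nabla_fG_e .$$

The variables $\bar R_f=\mathbf 1\{\varepsilon_f>c\}/[1-F(c)]-1$ are independent, with mean zero and variance $\bar\omega$. Conditioning on $\varepsilon_f>c$ has the same effect as banning $f$, so $\mathbb E\nabla_fG_e=\mathbb E[\bar R_fG_e]$. By Cauchy–Schwarz,
$$\sum_{f\ne e}\mathbb E\nabla_fG_e=\mathbb E\Big[G_e\sum_{f\ne e}\bar R_f\Big]\le\sqrt L .$$
Summing over pairs and using Step 2 gives
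$$\sum_z\mathbb EU_z(x)^2\le L+4(1+\bar\omega)L^{3/2}.$$
Also $U_z(1)=\sum_{e\in z}R_e$, so $\sum_z\mathbb EU_z(1)^2\le L$ by (6). Markov's inequality proves (i).

*Step 4: diameter.* Assumption 3(i) implies $|I|\le C_0$, so we may assume $L\ge1$. Take $\theta,\theta'\in\widehat{\mathcal C}$ with $g=\gamma'-\gamma\ge0$, and put $a_z=\beta_z'-\beta_z$. By the mean value theorem,
$$U_z(1;\theta')-U_z(1;\theta)=\sum_{e\in z\setminus Y}m_e(a_z+gX_e),$$
where each $m_e$ is a value of $\omega'$ on $I$. Overlap gives $\sum m_e\ge\kappa L/C_0$, and the left side is at most $CL^{3/4}$ in absolute value. So for some $\bar x_z\in[x_z^-,x_z^+]$,
$$|a_z+g\bar x_z|\le C_1\kappa^{-1}L^{-1/4}.\tag{7}$$

If $g\le4C_1\kappa^{-2}L^{-1/4}$, we are done. Otherwise $|a_z+g\bar x_z|\le g\kappa/4$. Overlap gives $\kappa\le\bar x_z\le1-\kappa$, so $a_z<0<a_z+g$ in every cell.

By Assumption 3(ii), $H_f(y)-H_f(Y)$ is then at least as large under $\theta'$ as under $\theta$, for all $f$ and all $y\supseteq Y$. The simulations use the same $E_f$, so induction on the rounds gives
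$$\hat X_e(\theta')\ge\hat X_e(\theta)\ge X_e .$$

Fix a cell $z$ and a point $x\in[x_z^--\kappa,\ x_z^--\kappa/2]\subseteq[0,1]$. An absent link in $z$ with $\hat X_e(\theta')\le x$ has $X_e\le x$, and hence $a_z+gX_e\le-g\kappa/4$. Its odds satisfy
$$\omega_e(\theta')\le(1-\zeta)\,\omega_e(\theta),\qquad\zeta=g\kappa/(4C_0)\le1 .$$
Let $K(x)\ge\kappa L$ be the number of links in $z$ with $X_e\le x$. Then $U_z(x)+K(x)$ is the sum of $\omega_e$ over absent links in $z$ with $\hat X_e\le x$. Therefore
$$U_z(x;\theta')+K(x)\le(1-\zeta)\big[U_z(x;\theta)+K(x)\big],$$
which gives $\zeta\kappa L\le|U_z(x;\theta)|+|U_z(x;\theta')|$.

Squaring and integrating over the interval of length $\kappa/2$ yields $g^2\kappa^5L^2\le CL^{3/2}$. This bounds $g$, and (7) then bounds each $a_z$. ∎

**Proof of Theorem 3.** Freedman's (1975) inequality states that a martingale $(W_s)$ started at zero, with increments at most $b$ and predictable variation $\langle W\rangle$, satisfies
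$$\mathbb P\big(W_s\ge x,\ \langle W\rangle_s\le v\big)\le\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).$$
At $x=\sqrt{2v\Lambda}+b\Lambda$, the right side is at most $\exp(-\Lambda)$.

Fix a rule. Start all thresholds at $-\infty$, and split each round into steps that raise one coordinate. After step $s$, put
$$R^s_e=\frac{\mathbf 1\{\varepsilon_e>\tau^s_e\}}{1-F(\tau^s_e)}-1 .$$
If $e$ is already linked, raising its threshold changes nothing. Otherwise, suppose its odds rise from $o$ to $o'$. By Lemma 1, $1+R_e^s$ moves from $1+o$ to $1+o'$ with probability $(1+o)/(1+o')$, and to zero otherwise. The increment has conditional mean zero, conditional variance $(1+o)(o'-o)$, and absolute value at most $1+o'$.

Since $T$ is multilinear, its increment is that of $R_e^s$ multiplied by the predictable factor $\partial_eT(R^{s-1})$. So $T(R^s)$ is a martingale started at zero.

Consider the event that the rule ends at $\delta(Y;\theta_0)$. On it, the final value is $T(R(\theta_0))$, and $|R_f^s|\le M_f$ for all $s$ and $f$. The predictable increment bounds $(1+o')|\partial_eT(R^{s-1})|$ are thus at most $B$. The differences $o'-o$ for a dyad $e$ sum to at most $\omega_e$, so the predictable variation is at most $V$.

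For each integer $j\ge0$, delete the increments whose predictable bound exceeds $2^jb$. The result is still a martingale, and it is unchanged on the above event when $B\le2^jb$. Apply Freedman's inequality with $(4^jv,2^jb)$. Summing over both signs, all rules, and all $j$ bounds the failure probability by
$$\sum_{j\ge0}2\exp(\ell)\cdot\exp(-\ell)\,\alpha2^{-j-2}=\alpha.\qquad∎$$

In the remaining proofs we use the inequality of Efron and Stein (1981): the variance of a function of independent variables is at most half the sum of the expected squared changes from resampling each variable.

**Lemma 2 (Bounds for Every Equilibrium).** In model (3), for each $\eta>0$ there is a $C$ such that, for large $n$ and with probability at least $1-\eta$, every equilibrium has the following properties.

(a) All degrees are at most $Cd$, $\max_e\mathrm{CF}_e\le C\log n$, and $\sum_e\mathrm{CF}_e^2\le Cnd^2$.

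(b) Each cell has at least $n^2/C$ absent links with $\mathrm{CF}_e=0$, and at least $nd^2/C$ absent links with $\mathrm{CF}_e\ge1$.

*Proof.* Thresholding the shocks at the smallest and largest possible index gives Erdős–Rényi graphs $G^-\subseteq Y\subseteq G^+$, with link probabilities of order $\rho$. In $G^+$, degrees are binomial with mean $O(d)$, and common-friend counts are binomial with mean $O(d^2/n)=O(1)$. Chernoff bounds give the first two claims in (a), and Markov's inequality gives the third.

In a given cell, count the dyads with no common friend in $G^+$, and the dyads with a common friend in $G^-$. The means are of order $n^2$ and $nd^2$. Resampling one dyad changes a count with probability $O(\rho)$, and by at most the sum of two degrees. Both variances are therefore $O(nd^3)$, which is negligible relative to the squared means. Removing the $O(nd)$ links gives (b). ∎

**Proof of Theorem 4.** Work on the event of Lemma 2, and put $\epsilon=r_n+d^{-1/2}\to0$. Constants may depend on $\eta$.

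*Step 1: consequences of passing the tests.* For the linear polynomials, $V\le Cnd$ and $B\le C$. For the triangle sum,
$$D_e=(M^2)_e\le\mathrm{CF}_e+Cd^2/n,$$
so $V\le Cd^3$ and $B\le C\log n$. These bounds are uniform over $\Theta$, so $j\le C$ in every test. Since $d^3\le Cnd$, every $\theta\in\widehat{\mathcal C}^\triangle$ satisfies
$$\Big|\sum_{e\in z}R_e(\theta)\Big|\le Cr_nnd,\qquad\|R(\theta)\|_\square\le C\epsilon nd,\qquad|\operatorname{tr}R(\theta)^3|\le Cr_nd^3.\tag{8}$$
By Theorem 3 with $\eta$ in place of $\alpha$, the truth also satisfies (8), outside a further event of probability $\eta$.

Fix $\theta\in\widehat{\mathcal C}^\triangle$, and write $g=\gamma-\gamma_0$, $R=R(\theta_0)$, and $\Delta=R(\theta)-R$. Then $R=A-Y$, where $A_e=(1-Y_e)\omega_e(\theta_0)$. Below, $\|\cdot\|_\infty$ is the largest absolute entry, and $\langle P,P'\rangle=\sum_{i,j}P_{ij}P'_{ij}$.

*Step 2: removing the intercepts.* For $e\in z$, let
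$$\Delta^*_e=A_e\varphi_e,\qquad\varphi_e=k_z\exp\big(g\,h(\mathrm{CF}_e)\big)-1,$$
with $k_z$ chosen so that $\sum_{e\in z}\Delta_e^*=0$. Then $|\log k_z|\le|g|$. The cell sums of $A$ are of order $nd$, so the first bound in (8) gives
$$|\beta_z-\beta_{0z}-\log k_z|\le Cr_n,\qquad\|\Delta-\Delta^*\|_\infty\le Cr_n\rho,\qquad\|\Delta\|_\infty\le C(|g|+r_n)\rho .\tag{9}$$
It therefore suffices to bound $|g|$.

*Step 3: expanding the triangle sum.* For any $n\times n$ matrices,
$$|\operatorname{tr}(P_1P_2P_3)|\le n\|P_1\|_\square\|P_2\|_\infty\|P_3\|_\infty .\tag{10}$$
To see this, fix the index shared by $P_2$ and $P_3$ and apply the definition of the cut norm. We also have
$$\operatorname{tr}(R+\Delta)^3-\operatorname{tr}R^3=3\operatorname{tr}\Delta R^2+3\operatorname{tr}\Delta^2R+\operatorname{tr}\Delta^3,\qquad R^2=Y^2-A^2+AR+RA .$$
Both $\|R\|_\square$ and $\|\Delta\|_\square$ are at most $C\epsilon nd$. By (9) and (10), the traces of $\Delta^2R$, $\Delta^3$, $\Delta AR$ and $\Delta RA$ are each at most $C\epsilon(|g|+r_n)d^3$ in absolute value.

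The entries of $Y^2$ and $A^2$ sum to at most $Cnd^2$, so replacing $\Delta$ by $\Delta^*$ costs at most $Cr_nd^3$. The last bound in (8) now gives
$$|\langle\Delta^*,Y^2-A^2\rangle|\le C(r_n+\epsilon|g|)\,d^3.\tag{11}$$

*Step 4: general $h$.* Within a cell, $\varphi_e$ is monotone in $\mathrm{CF}_e$ and $\sum A_e\varphi_e=0$. Hence
$$\sum_{e\in z}\Delta_e^*\mathrm{CF}_e=\frac{\sum_{e,f\in z}A_eA_f(\varphi_e-\varphi_f)(\mathrm{CF}_e-\mathrm{CF}_f)}{2\sum_{e\in z}A_e},$$
and every nonzero term has the sign of $g$. Keep only the pairs with $\mathrm{CF}_e\ge1$ and $\mathrm{CF}_f=0$. Lemma 2(b) then gives
$$|\langle\Delta^*,Y^2\rangle|\ge|g|d^3/C.\tag{12}$$
By (9) and (10), $|\langle\Delta^*,A^2\rangle|\le C\epsilon d^3$. Together with (11) and (12), this gives $|g|\le C\epsilon$ and proves (i).

Now suppose $d=o(\sqrt n)$. At most $Cnd^2$ dyads have a common friend, so $|\Delta^*_e|$ sums over them to at most $C|g|d^3$. On the other dyads of a cell, $\Delta^*_e$ has constant sign, and the total over the cell is zero. Thus $\sum_e|\Delta_e^*|\le C|g|d^3$. Since $\|A^2\|_\infty\le Cd^2/n=o(1)$, we get $\langle\Delta^*,A^2\rangle=o(|g|d^3)$. Now (11) and (12) give $|g|\le Cr_n$.

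*Step 5: the indicator.* Let $\chi_e=\mathbf 1\{\mathrm{CF}_e=0\}$. For $e\in z$ we can write $\Delta_e^*=\rho(1-Y_e)(m_z-s_z\chi_e)$, where
$$m_z=\mathrm e^{\beta_{0z}+\gamma_0}(k_z\mathrm e^g-1),\qquad s_z=m_z+\mathrm e^{\beta_{0z}}(1-k_z).$$
Both $k_z\mathrm e^g-1$ and $1-k_z$ weakly share the sign of $g$. So $s_z$ has that sign, $|s_z|\ge|g|/C$, and $|m_z|\le C|g|$. Because $\chi_e(Y^2)_e=0$,
$$\sum_{e\in z}\Delta_e^*(Y^2-A^2)_e=\rho m_z\sum_{e\in z\setminus Y}(Y^2-A^2)_e+\rho s_z\sum_{e\in z\setminus Y}\chi_e(A^2)_e .$$

At least $n/2$ agents are linked to neither end of $e$, so $(A^2)_e\ge d^2/(Cn)$. By Lemma 2(b), the last sum is at least $nd^2/C$.

For the first sum, let $u,u'$ be the indicator vectors of the two types in the cell. Since $A^2-Y^2=RY+AR$,
$$|u'^{\top}(A^2-Y^2)u|\le\|R\|_\square\big(\|Yu\|_\infty+\|Au'\|_\infty\big)\le C\epsilon nd^2.$$
The diagonal entries contribute $O(nd)$. The entries on links contribute $O(nd^{3/2})$, by Cauchy–Schwarz and Lemma 2(a). The first sum is therefore $O(\epsilon nd^2)$.

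Summing over cells gives $|\langle\Delta^*,Y^2-A^2\rangle|\ge|g|d^3/C$ for large $n$. Then (11) gives $|g|\le Cr_n$. ∎

**Proof of Proposition 1.** With probability tending to one, every cell contains a link. Choose $\beta_z$ so that $F(\beta_z)$ equals the cell's link frequency, which is $O(\rho)$ by Lemma 2(a).

The lower bound in (4) is zero for $c<\beta_z$ and never exceeds $F(\beta_z)$. So the left inequality holds.

The upper bound equals $F(\beta_z)$ for $c\le\beta_z$, and it equals one for $c>\beta_z+\gamma$. In between, it is at least the fraction of dyads with no common friend. By Lemma 2(b) this fraction is at least $1/C$, while $F(c)=O(\rho)\to0$. So the right inequality holds too. ∎

**Proof of Theorem 5.** If two laws are within $1/3$ in total variation, any estimator errs by at least half their parameter gap with probability at least $1/3$ under one of them.

(i) Fix $\beta$, and compare $\gamma=\bar\gamma/2$ with $\gamma+g$. We bound the Kullback–Leibler divergence between the entire best-response paths, which determine $Y$.

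The first round has the same law under both parameters. In a later round, an absent link whose statistic has risen from $x$ to $x'>x$ forms, conditionally independently, with probability
$$\pi=\frac{\rho\,\mathrm e^{\beta_z}(\mathrm e^{\gamma x'}-\mathrm e^{\gamma x})}{1+\rho\,\mathrm e^{\beta_z+\gamma x'}} .$$
Since $\gamma$ is bounded away from zero, $|\partial_\gamma\log\pi|\le C$. This step therefore contributes at most $Cg^2\pi$ to the divergence.

The expected sum of the $\pi$'s is the expected number of links formed after the first round. Each such link lies in a triangle of $G^+$, so this number is $O(d^3)$. By the chain rule, the divergence is at most $Cg^2d^3$. Take $g$ to be a small multiple of $d^{-3/2}$ and apply Pinsker's inequality.

(ii) Put $p=F(\beta)$, $q=F(\beta+\gamma)$, $q'=F(\beta+\gamma')$, and $\xi_e=F(\varepsilon_e)$. Define $s$ by
$$s\,(q'-p)^2(q'+2p)=3p^2(q-q').\tag{13}$$
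Then $s\to3(\mathrm e^\gamma-\mathrm e^{\gamma'})/(\mathrm e^{3\gamma'}-3\mathrm e^{\gamma'}+2)$, which is below one by the condition on $\gamma'$.

*The selection.* Mark each triple of agents independently with probability $s$. Call a triple *active* if it is marked, its three $\xi_e$ are at most $q'$, and at most one of them is at most $p$. The probability of this event is the quantity in (13).

At $(\beta,\gamma')$, use the links of all active triples as seeds. They support one another, so best responses lead to an equilibrium containing them. The expected number of seeds is at most $9\binom n3p^2(q-q')\le C(\gamma-\gamma')d^3$.

*Comparing probabilities.* Let $P$ be the law of the least equilibrium at $(\beta,\gamma)$, and let $P'$ be the law just constructed. Let $y$ have $m$ links, $t$ triangles that are pairwise edge-disjoint, and $w$ absent links with a common friend. Then
$$P(y)=p^{m-3t}(3p^2q-2p^3)^t(1-q)^w(1-p)^{N-m-w}.$$

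Let $\mathcal E$ be the event that all of the following hold:

- links of $y$ outside triangles have $\xi_e\le p$;
- each triangle of $y$ is either active, or has all three $\xi_e\le q'$ with at least two at most $p$;
- absent links have $\xi_e>q'$ if they have a common friend, and $\xi_e>p$ otherwise.

By (13), $\mathbb P(\mathcal E)=P(y)\,[(1-q')/(1-q)]^w$. If $\mathcal E$ occurs and no other triple is active, the selected network is $y$.

Given $\mathcal E$, a triple with exactly two links of $y$ cannot be active. The shocks of absent links remain independent, and each satisfies $\xi_e\le q'$ with probability at most $u=(q'-p)/(1-p)$. At most $mn$ triples have exactly one link of $y$, and at most $\binom n3$ have none.

Such a triple can be active only if it is marked and all its absent links have $\xi_e\le q'$. These events are monotone in the same direction in independent variables. By the inequality of Harris (1960), their complements are positively correlated, so
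$$\frac{P'(y)}{P(y)}\ge\Big(\frac{1-q'}{1-q}\Big)^w(1-su^2)^{mn}(1-su^3)^{\binom n3}.\tag{14}$$

*Typical networks.* Under $P$, the expected number of pairs of triangles sharing a link is $O(d^5/n)=o(1)$, and $t=O_{\mathbb P}(d^3)$.

Let $G_0=\{e:\xi_e\le p\}$. Its number of links is $\binom n2p+O_{\mathbb P}(\sqrt{nd})$, and every other link of $Y$ lies in a triangle. By Efron–Stein, its number of two-paths is $3\binom n3p^2+O_{\mathbb P}(\sqrt{nd^3})$. The number of dyads with a common friend in $G_0$ falls short of this by at most $\sum_e\binom{\mathrm{CF}_e(G_0)}2=O_{\mathbb P}(d^4)$. At most $3t$ of these dyads are links of $Y$.

Since $d^5=o(n)$, with $P$-probability tending to one,
$$m\le\tbinom n2p+o(n/d^2),\qquad w\ge3\tbinom n3p^2-o(n/d).$$
For such $y$, the logarithm of the right side of (14) is at least
$$\tbinom n3\big[3p^2(q-q')-s(q'-p)^2(q'+2p)\big]-o(1)=-o(1).$$
Thus $P'\ge(1-o(1))P$ on a set of $P$-probability $1-o(1)$, and the total variation distance tends to zero.

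*A bounded number of seeds.* Suppose $k_n/d^3$ is bounded away from zero along a subsequence. Fix $\gamma'$ so close to $\gamma$ that the expected number of seeds is at most $k_n/4$ along it. Revert to the least equilibrium whenever more than $k_n$ seeds are needed. By Markov's inequality, the resulting law is within $1/4+o(1)$ of $P$. Since $\gamma-\gamma'$ is fixed, uniform consistency is impossible. ∎

## References

Alon, N. and A. Naor (2006): "Approximating the Cut-Norm via Grothendieck's Inequality," *SIAM Journal on Computing*, 35, 787–803.

Ball, F. (1986): "A Unified Approach to the Distribution of Total Size and Total Area under the Trajectory of Infectives in Epidemic Models," *Advances in Applied Probability*, 18, 289–310.

Becker, N. G. (1989): *Analysis of Infectious Disease Data*, Chapman and Hall.

Bubeck, S., J. Ding, R. Eldan, and M. Z. Rácz (2016): "Testing for High-Dimensional Geometry in Random Graphs," *Random Structures & Algorithms*, 49, 503–532.

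de Paula, Á., S. Richards-Shubik, and E. Tamer (2018): "Identifying Preferences in Networks with Bounded Degree," *Econometrica*, 86, 263–288.

Efron, B. and C. Stein (1981): "The Jackknife Estimate of Variance," *Annals of Statistics*, 9, 586–596.

Freedman, D. A. (1975): "On Tail Probabilities for Martingales," *Annals of Probability*, 3, 100–118.

Gao, W. Y. and M. Li (2026): "Single-Network Finite-Sample Inference in Strategic Network Formation Models," arXiv:2607.27505.

Gao, W. Y., M. Li, and Z. Xu (2026): "Tractable Identification of Strategic Network Formation Models with Unobserved Heterogeneity," arXiv:2603.08634.

Graham, B. S. and A. Pelican (2023): "Scenario Sampling for Large Supermodular Games," arXiv:2307.11857.

Harris, T. E. (1960): "A Lower Bound for the Critical Probability in a Certain Percolation Process," *Proceedings of the Cambridge Philosophical Society*, 56, 13–20.

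Jackson, M. O. and A. Wolinsky (1996): "A Strategic Model of Social and Economic Networks," *Journal of Economic Theory*, 71, 44–74.

Jia, P. (2008): "What Happens When Wal-Mart Comes to Town: An Empirical Analysis of the Discount Retailing Industry," *Econometrica*, 76, 1263–1316.

Kurtz, T. G. (1980): "The Optional Sampling Theorem for Martingales Indexed by Directed Sets," *Annals of Probability*, 8, 675–681.

Leung, M. P. (2019): "A Weak Law for Moments of Pairwise-Stable Networks," *Journal of Econometrics*, 210, 310–326.

Leung, M. P. and H. R. Moon (2026): "Normal Approximation in Large Network Models," *Review of Economic Studies*, forthcoming; arXiv:1904.11060.

Menzel, K. (2021): "Central Limit Theory for Models of Strategic Network Formation," arXiv:2111.01678.

Menzel, K. (2026): "Strategic Network Formation with Many Agents," *Journal of Econometrics*, 253, 106174.

Miyauchi, Y. (2016): "Structural Estimation of Pairwise Stable Networks with Nonnegative Externality," *Journal of Econometrics*, 195, 224–235.

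Møller, J. and K. K. Berthelsen (2012): "Transforming Spatial Point Processes into Poisson Processes Using Random Superposition," *Advances in Applied Probability*, 44, 42–62.

Nguyen, X. X. and H. Zessin (1979): "Integral and Differential Characterizations of the Gibbs Process," *Mathematische Nachrichten*, 88, 105–115.

O'Donnell, R. (2014): *Analysis of Boolean Functions*, Cambridge University Press.

Sellke, T. (1983): "On the Asymptotic Distribution of the Size of a Stochastic Epidemic," *Journal of Applied Probability*, 20, 390–394.

Sheng, S. (2020): "A Structural Econometric Analysis of Network Formation Games through Subnetworks," *Econometrica*, 88, 1829–1858.
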